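\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{times}
\usepackage{geometry}
\usepackage{tikz}
\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\tikzset{lab/.style={draw,fill=white,rounded corners,inner sep=2.5pt,font=\small}}

\title[Planar emulators from a four-colored cube]{Planar emulators for
$K_{4,5}-4K_2$ and $K_{1,2,2,2}$ \\[5pt] from a four-colored cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rieck and Yamashita disproved Fellows' Conjecture in 2008. They
exhibited finite planar emulators for $K_{4,5}-4K_2$ and for
$K_{1,2,2,2}$, in two separate drawings to be checked by inspection.

We give a short proof that treats both graphs with one construction.
Color the vertices of a cube by its four long diagonals, and cut each
face into four squares. Both emulators can be read off from this
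picture, and the verification consists of computing one neighborhood for
the first graph and three for the second.
\end{abstract}

\maketitle

\section{Introduction}

We first fix the terminology. Graphs are finite and simple, and $N(u)$
is the set of neighbors of a vertex $u$. Let $G$ be a connected graph. A
nonempty graph $H$ is an {\it emulator} of $G$ if there is a map
$f:V(H)\to V(G)$ such that
\begin{equation}
\label{eq:emulator}
f(N(u))=N(f(u)) \qquad\text{for every vertex $u$ of $H$.}
\end{equation}
We call $f(u)$ the {\it label} of $u$. Such a map sends edges to edges.
It is also surjective, since its image is closed under taking neighbors.
If in addition $f$ is injective on each $N(u)$, then $H$ is a {\it
cover} of $G$.

Negami~\cite{negami} conjectured that the connected graphs with a finite
planar cover are exactly those that embed in $\mathbb{R}P^2$. His
conjecture is equivalent to the assertion that $K_{1,2,2,2}$ has no
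finite planar cover (see~\cite{survey}), and it remains open; for recent
work see~\cite{anp,kk}. Fellows~\cite{fellows} expected that emulators
would give nothing beyond covers:

\begin{conj}[Fellows]
\label{conj:fellows}
Every connected graph with a finite planar emulator has a finite planar
cover.
\end{conj}

The purpose of this note is to give a simpler proof of the following
result of~\cite{ry}:

\begin{thm}[Rieck and Yamashita]
\label{thm}
Each of $K_{4,5}-4K_2$ and $K_{1,2,2,2}$ has a finite planar emulator.
\end{thm}

By a theorem of Archdeacon~\cite{archdeacon}, no finite cover of
$K_{4,5}-4K_2$ is planar. Hence, as observed in~\cite{ry}:

\begin{cor}
Conjecture~\ref{conj:fellows} is false.
\end{cor}

The original proof of Theorem~\ref{thm} presents labeled plane graphs
with 50 and 266 vertices, for which~\eqref{eq:emulator} is checked by
inspection. Chimani, Derka, Hlin\v{e}n\'y and
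Klus\'a\v{c}ek~\cite{cdhk} later reduced the second of these to 42
vertices. They start from a drawing of the truncated cube as a cover of
$K_4$, in which each octagon sees all six edges of $K_4$. They convert
it into an emulator of an auxiliary graph $\mathcal{E}_2$, and then apply
$Y\Delta$-transformations. Their construction for $K_{1,2,2,2}$,
together with the original drawing for $K_{4,5}-4K_2$, is the simplest
earlier proof that we know.

Our proof owes much to both papers, and we claim no novelty for the
planar graphs it produces. The first has the structure described
in~\cite[Section~2]{ry}, and the second is the graph of~\cite{cdhk}. The
use of the cube is suggested by both papers; labeling by pairs of colors
and the $Y\Delta$ step come from~\cite{cdhk}. What we add is that both
graphs come from a single subdivision of the cube, and that their labels
are given by rules which treat all colors alike. As a result there is no
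labeled drawing to inspect, no auxiliary graph to emulate, and only four
neighborhoods to compute. The argument uses no earlier result, and the
two figures are only illustrations.

In Section~\ref{sec:45} we subdivide the cube and obtain an emulator of
$K_{4,5}-4K_2$ with 50 vertices. In Section~\ref{sec:1222} we modify and
relabel it to obtain an emulator of $K_{1,2,2,2}$ with 42 vertices.

\section{The Emulator for $K_{4,5}-4K_2$.}
\label{sec:45}

Call $1,2,3,4$ {\it colors}, and write $123$ for the set $\{1,2,3\}$,
and so on. Take as vertices the four colors and the five sets of at
least three colors, and join each color to the sets that contain it.
This is $K_{4,5}-4K_2$: the four missing edges would join each color to
its complement.

Give the vertices of a cube these four colors, so that two vertices have
the same color exactly when they are antipodal. Vertices at distance one
or two are not antipodal, so:
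\begin{equation}
\label{eq:colors}
\begin{gathered}
\text{\it the vertices of a face have four different colors,}\\
\text{\it and so do a vertex and its three neighbors.}
\end{gathered}
\end{equation}
Orient each face counterclockwise, as seen from outside. The two faces
at an edge then run along it in opposite directions.

Cut each face into four equal squares, called {\it cells}. The four {\it
corners} of a cell are a vertex of the cube, two midpoints of edges, and
the center of a face. Let $H$ be the graph obtained by joining the
center of each cell to its four corners by straight segments. It has
$24+8+12+6=50$ vertices. It is planar, being drawn without crossings on
the surface of the cube. We identify each cell with its center, and
label $H$ as follows (Figure~\ref{fig:45}):
\begin{itemize}
\item The cell at the vertex $x$ of the face $F$ gets the color of the
  vertex that follows $x$ around $F$.
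\item A corner gets the set of labels of the cells that contain it.
\end{itemize}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.15]
\draw[gray,dotted,step=2] (0,0) grid (4,4);
\draw (0,0)--(4,4);
\draw (0,4)--(4,0);
\draw (2,0)--(4,2)--(2,4)--(0,2)--cycle;
\foreach \x/\y/\t in {0/0/234,4/0/134,4/4/124,0/4/123,2/0/123,4/2/234,2/4/134,0/2/124,1/1/2,3/1/3,3/3/4,1/3/1,2/2/1234}
  {\node[lab] at (\x,\y) {$\t$};}
\node at (-0.7,0) {$x_1$};
\node at (4.7,0) {$x_2$};
\node at (4.7,4) {$x_3$};
\node at (-0.7,4) {$x_4$};
\end{tikzpicture}
\end{center}
\caption{One face of $H$. The vertex $x_i$ has color $i$.}
\label{fig:45}
\end{figure}

We verify~\eqref{eq:emulator} at an arbitrary cell. Let it lie at the
vertex $x_1$ of the face $F=x_1x_2x_3x_4$, listed counterclockwise.
Neither the labeling nor our description of $K_{4,5}-4K_2$ depends on
the names of the colors, so by~\eqref{eq:colors} we may assume that
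$x_i$ has color $i$. Then the cell is labeled $2$, and its corners are
labeled as follows.
\begin{itemize}
\item The center of $F$ is labeled $1234$.
\item The vertex $x_1$ is labeled $234$, since each of its three
  neighbors follows it around one of the three faces at $x_1$.
\item The midpoint of $x_1x_2$ is labeled $123$. Indeed, its two cells
  in $F$ are labeled $2$ and $3$. The other face at this edge runs
  $x_2,x_1,y$, where $y$ is the neighbor of $x_1$ other than $x_2$ and
  $x_4$. By~\eqref{eq:colors}, $y$ has color $3$, so the two cells on
  that side are labeled $1$ and $3$.
\item The midpoint of $x_4x_1$ is labeled $412$, by the same computation
  with $F$ read from $x_4$.
\end{itemize}
These four sets are exactly the neighbors of $2$ in $K_{4,5}-4K_2$,
so~\eqref{eq:emulator} holds at every cell. In particular, the label of
every corner has at least three colors, and is therefore a vertex of
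$K_{4,5}-4K_2$. At a corner, \eqref{eq:emulator} is the definition of
its label. Thus $H$ is a finite planar emulator of $K_{4,5}-4K_2$.

\medskip

\noindent{\it Remarks.}
\begin{enumerate}
\item The labeling fails to be a covering only at the twelve midpoints.
  For instance, the midpoint of $x_1x_2$ has two neighbors labeled $3$.
\item A vertex of the cube, its three cells and the three nearest
  midpoints span a hexagon divided into three quadrilaterals. These are
  the eight pieces from which Rieck and Yamashita assemble their
  emulator.
\end{enumerate}

\section{The Emulator for $K_{1,2,2,2}$.}
\label{sec:1222}

Take as vertices the six pairs of colors and the set $1234$, and join
two of these sets when they intersect. This is $K_{1,2,2,2}$, with parts
$\{1234\}$, $\{12,34\}$, $\{13,24\}$ and $\{14,23\}$.

We make two changes to $H$. First, join the center of each face to the
midpoints of its four edges. These segments are sides of cells, so they
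cross nothing. Second, delete each vertex of the cube, which has degree
three in $H$, and join its three neighbors in a triangle. The triangle
can be drawn alongside the deleted edges, so the resulting graph $H'$ is
planar. It has $42$ vertices. We discard the old labels and use the
following ones (Figure~\ref{fig:1222}):
\begin{itemize}
\item The cell at the vertex $x$ of the face $F$ gets the colors of the
  two neighbors of $x$ on $F$.
\item The midpoint of an edge gets the colors of the ends of that edge.
\item The center of a face gets $1234$.
\end{itemize}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.15]
\draw[gray,dotted] (0,0) rectangle (4,4);
\draw (1,1)--(3,3);
\draw (1,3)--(3,1);
\draw (2,0)--(2,4);
\draw (0,2)--(4,2);
\draw (2,0)--(4,2)--(2,4)--(0,2)--cycle;
\draw (1,-0.3)--(1,1)--(-0.3,1);
\draw (3,-0.3)--(3,1)--(4.3,1);
\draw (3,4.3)--(3,3)--(4.3,3);
\draw (1,4.3)--(1,3)--(-0.3,3);
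\foreach \x/\y/\t in {2/0/12,4/2/23,2/4/34,0/2/14,1/1/24,3/1/13,3/3/24,1/3/13,2/2/1234}
  {\node[lab] at (\x,\y) {$\t$};}
\node at (-0.3,-0.2) {$x_1$};
\node at (4.3,-0.2) {$x_2$};
\node at (4.3,4.2) {$x_3$};
\node at (-0.3,4.2) {$x_4$};
\end{tikzpicture}
\end{center}
\caption{One face of $H'$. The edges that leave the face join cells at
the same vertex of the cube.}
\label{fig:1222}
\end{figure}

Again the names of the colors play no role. So it suffices to
verify~\eqref{eq:emulator} at one vertex of each kind, in a face
$F=x_1x_2x_3x_4$ where $x_i$ has color $i$. By~\eqref{eq:colors}, the
neighbors of $x_1$ in the cube have colors $2,3,4$, and those of $x_2$
have colors $1,3,4$.
\begin{itemize}
\item The cell of $F$ at $x_1$ is labeled $24$. It is adjacent to the
  center of $F$, to two midpoints labeled $12$ and $14$, and to the other
  two cells at $x_1$, labeled $23$ and $34$.
\item The midpoint of $x_1x_2$ is labeled $12$. It is adjacent to two
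  centers of faces, to two cells at $x_1$ labeled $23$ and $24$, and to
  two cells at $x_2$ labeled $13$ and $14$.
\item The center of $F$ is labeled $1234$. It is adjacent to four
  midpoints labeled $12$, $23$, $34$, $14$, and to four cells labeled
  $24$, $13$, $24$, $13$.
\end{itemize}
In each case the labels of the neighbors are exactly the other vertices
of $K_{1,2,2,2}$ that intersect the given label. Thus $H'$ is a finite
planar emulator of $K_{1,2,2,2}$, and Theorem~\ref{thm} is proved. \qed

\medskip

\noindent{\it Remark.}
The labeling of $H'$ makes no use of the orientation of the faces, so it
is invariant under the antipodal map. Passing to the quotient, we get an
emulator of $K_{1,2,2,2}$ with 21 vertices embedded in $\mathbb{R}P^2$.
The corresponding quotient in~\cite{ry} has 133 vertices.

\end{document}
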